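\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{tm}{Theorem}[section]
\newtheorem{prop}[tm]{Proposition}
\newtheorem{coro}[tm]{Corollary}
\newtheorem{lem}[tm]{Lemma}
\theoremstyle{remark}
\newtheorem{rk}{Remark}[section]
\numberwithin{equation}{section}
\def\R{{\mathbb R}}

\title{Parabolic-elliptic chemotaxis model with logistic sources on $\mathbb{R}^N$. Uniqueness and stability of strictly positive entire solutions beyond the condition $b>2\chi\mu$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the strictly positive entire solutions of
\[
\begin{cases}
\partial_tu=\Delta u-\chi\nabla\cdot(u\nabla v)+u(a(x,t)-b(x,t)u),& x\in\R^N,\\
0=\Delta v-\lambda v+\mu u,& x\in\R^N.
\end{cases}
\]
For space homogeneous sources, such a solution is known to be unique and globally stable when $\chi\mu<\frac12\inf b$. For $N=1$ and constant $b$, we prove uniqueness and global exponential stability in the whole range $0<\chi\mu\le b$. This is the optimal condition that does not involve $a$. The range $0<\chi\mu\le\inf b$ is also obtained for time dependent $b$ with $\sup b\le\frac94\inf b$. In every dimension, and for all space homogeneous sources, we obtain the range $0<\chi\mu\le\frac34\inf b$. For space dependent sources, in contrast, uniqueness can fail however small $\chi\mu/\inf b$ is. The main step in dimension one is the inequality $2(\ln u)_{xx}-((\ln u)_x)^2+\lambda\ge0$ for strictly positive entire solutions, which we derive from a maximum principle for families of intervals.
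\end{abstract}

\section{Introduction and Statement of the Main Results}

A population that is attracted by a chemical of its own making tends to aggregate, while competition for resources tends to level it out. A basic model for these two effects is the Keller--Segel system \cite{KS} with logistic source,
\begin{equation}\label{P}
\begin{cases}
\partial_tu=\Delta u-\chi\nabla\cdot(u\nabla v)+u(a(x,t)-b(x,t)u),& x\in\R^N,\\
0=\Delta v-\lambda v+\mu u,& x\in\R^N.
\end{cases}
\end{equation}
Here $u$ is the density of the population and $v$ is that of the chemical. The positive constants $\chi$, $\lambda$ and $\mu$ are the chemotactic sensitivity and the degradation and production rates of the chemical. We ask how large $b$ must be, relative to $\chi\mu$, for all strictly positive solutions to have the same large time behavior.

Let first $a$ and $b$ be constant. On bounded domains with Neumann conditions, Tello and Winkler \cite{TW} proved that the positive equilibrium is globally stable if $b>2\chi\mu$. Salako and Shen obtained the same condition on $\R^N$ \cite{SS0}, and then extended it to time dependent sources \cite{SS2}. It is still the condition used in the work on spreading and traveling waves in dimension one; see \cite{SSX} and the recent paper \cite{Sh}. On bounded domains, the entropy method of He and Zheng \cite{HZ} and Xiang \cite{Xi} gives a second sufficient condition, which in our notation is $\chi\mu<4b\sqrt{\lambda/a}$. This condition deteriorates as $a/\lambda\to\infty$. Both methods are reviewed and generalized in \cite{CRS}.

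On the other hand, the equilibrium is linearly stable for all $a$ exactly when $\chi\mu\le b$. To our knowledge, no part of the gap $\frac b2<\chi\mu\le b$ had been covered uniformly in $a$. We close the gap for $N=1$, and close half of it for all $N$.

\subsection{Notations and standing assumptions}

For a bounded function $g$ we write $g_{\inf}$ and $g_{\sup}$ for its infimum and supremum over all its variables. The space of bounded, uniformly continuous functions is denoted by $C^b_{\rm unif}(\R^N)$, and its norm by $\|\cdot\|_\infty$. Throughout we assume

\medskip
\noindent{\bf (H)} {\it $a$ and $b$ are bounded and uniformly H\"older continuous, and $a_{\inf},b_{\inf}>0$.}
\medskip

\noindent Solutions are classical and bounded on bounded time intervals, so that $v=\mu(\lambda-\Delta)^{-1}u$. The solution equal to $u_0$ at time $t_0$ is written $u(x,t;t_0,u_0)$, $v(x,t;t_0,u_0)$. A {\it strictly positive entire solution} is a solution on $\R^N\times\R$ with $0<u_{\inf}\le u_{\sup}<\infty$.

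If $a=a(t)$ and $b=b(t)$, the function
\[
u^*(t)=\Big(\int_{-\infty}^tb(s)\,e^{-\int_s^ta(r)\,dr}\,ds\Big)^{-1}\in\Big[\frac{a_{\inf}}{b_{\sup}},\frac{a_{\sup}}{b_{\inf}}\Big]
\]
solves $u'=u(a-bu)$. Hence $(u^*,\frac\mu\lambda u^*)$ is a strictly positive entire solution of \eqref{P}.

\subsection{Results established earlier}

We use the following existence theorem.

\begin{tm}[Global existence, {\cite[Theorem 1.1]{SS1}}]
If $\chi\mu\le b_{\inf}$, then for all $t_0\in\R$ and all nonnegative $u_0\in C^b_{\rm unif}(\R^N)$, \eqref{P} has a unique nonnegative global solution with $u(\cdot,t)\to u_0$ uniformly as $t\downarrow t_0$. It satisfies $\|u(\cdot,t+t_0;t_0,u_0)\|_\infty\le\|u_0\|_\infty e^{a_{\sup}t}$.
\end{tm}

The theorem that we improve is due to Salako and Shen.

\begin{tm}[{\cite[Theorems 1.4 and 1.5]{SS2}}]\label{old}
If $\chi\mu<b_{\inf}$, then \eqref{P} has a strictly positive entire solution. There is $\chi_0>0$ such that, for $\chi<\chi_0$, this solution is unique and attracts exponentially every solution with $\inf u_0>0$. If $a$ and $b$ are independent of $x$, or if $a/b$ is constant, one can take $\chi_0=\frac{b_{\inf}}{2\mu}$.
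\end{tm}

\subsection{Main results}

\begin{tm}[Uniqueness and stability]\label{main}
Let $a=a(t)$, $b=b(t)$ and $\chi>0$. Assume one of the following:
\begin{description}
\item[(A1)] $N\ge1$ and $\chi\mu\le\frac34b_{\inf}$;
\item[(A2)] $N=1$ and $\frac13b_{\sup}\le\chi\mu\le b_{\inf}$.
\end{description}
Then $(u^*,\frac\mu\lambda u^*)$ is the only strictly positive entire solution of \eqref{P}. Moreover, there is $\alpha>0$ with the following property. For every $u_0\in C^b_{\rm unif}(\R^N)$ with $\inf u_0>0$, there is $M>0$ such that
\begin{equation}\label{decay}
\begin{split}
\|u(\cdot,t+t_0;t_0,u_0)-u^*(t+t_0)\|_\infty&\le Me^{-\alpha t},\\
\|v(\cdot,t+t_0;t_0,u_0)-\tfrac\mu\lambda u^*(t+t_0)\|_\infty&\le\tfrac\mu\lambda Me^{-\alpha t}
\end{split}
\end{equation}
for all $t\ge0$ and $t_0\in\R$.
\end{tm}

The two ranges meet when $\frac13b_{\sup}\le\frac34b_{\inf}$. This gives our principal conclusion.

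\begin{coro}[The whole range in dimension one]\label{cor}
Let $N=1$, $a=a(t)$ and $b=b(t)$, with $b_{\sup}\le\frac94b_{\inf}$; for instance, let $b$ be constant. Then the conclusions of Theorem \ref{main} hold whenever
\[
0<\chi\le\frac{b_{\inf}}{\mu}.
\]
\end{coro}

The next theorem shows that this range cannot be enlarged, and that space homogeneity cannot be dropped.

\begin{tm}[Non-uniqueness]\label{non}
Let $N\ge1$ and $\chi,\lambda,\mu>0$.
\begin{description}
\item[(i)] For every constant $b\in(0,\chi\mu)$, there is a constant $a>0$ for which \eqref{P} has a nonconstant strictly positive steady state.
\item[(ii)] For every $L>0$, there are smooth positive periodic functions $a(x_1)$ and $b(x_1)$, with $b_{\inf}\ge L$, for which \eqref{P} has two distinct strictly positive steady states.
\end{description}
\end{tm}

Part (i) is the familiar Turing bifurcation (cf.\ \cite{TW,NPR}) and is included for completeness. Part (ii) shows that, for general sources, the constant $\chi_0$ of Theorem \ref{old} has no positive lower bound in terms of $b_{\inf}$, $\lambda$, $\mu$ and $N$ alone.

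\begin{rk}
(i) By even reflection, Corollary \ref{cor} holds for the Neumann problem on any bounded interval. Likewise, Theorem \ref{main} under (A1) holds on any rectangular box.

(ii) Let $N=1$, and let $a,b$ be constants with $\chi\mu<b$. By \cite[Theorem 1.1]{SSX}, solutions with nonnegative, nonzero, compactly supported data satisfy $\liminf_{t\to\infty}\inf_{|x|\le ct}u>0$ for all $0<c<2\sqrt a$. Any limit of translates of $u$ by points $(x_n,t_n)$, with $|x_n|\le ct_n$ and $t_n\to\infty$, is therefore a strictly positive entire solution. Corollary \ref{cor} gives
\[
\lim_{t\to\infty}\sup_{|x|\le ct}\Big|u(x,t)-\frac ab\Big|=0,\qquad 0<c<2\sqrt a.
\]
For the same reason, every bounded traveling wave profile with $\liminf_{x\to-\infty}U(x)>0$ tends to $a/b$ at $-\infty$. The corresponding conclusions in \cite{SSX} require $2\chi\mu<b$.

(iii) We do not settle the range $\frac34b_{\inf}<\chi\mu\le b_{\inf}$ when $N\ge2$, or when $N=1$ and $b_{\sup}>3\chi\mu$. Nor do we improve Theorem \ref{old} for space dependent sources with $a/b$ constant.
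\end{rk}

\begin{rk}
Several ingredients come from elsewhere. Division by $u^*$ is from \cite{SS2}, and the entropy $u-1-\ln u$ is used in \cite{HZ}. Applying the resolvent to the first equation is a device of Fujie and Jiang \cite{FJ} for models with density-suppressed motility. The lower bound in Lemma \ref{bounds} is an argument of the type used in \cite{HH}. The link between the Schwarzian derivative and cross-ratio distortion, which underlies Section 4, is classical \cite{MS}, as are two-point maximum principles (see \cite{AC}). What we believe to be new is the use of Bochner's formula to bound the signal, and Theorem \ref{schwarz} together with its proof.
\end{rk}

Section 2 contains a normalization and three lemmas. Uniqueness is proved in Section 3 under (A1), and in Section 4 under (A2). Section 5 deduces stability, and Section 6 proves Theorem \ref{non}.

\section{Preliminary lemmas}

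In Sections 2--5, $a$ and $b$ depend only on $t$. Write
\[
u=u^*(t)\,U(\sqrt\lambda\,x,\tau),\qquad v=\frac\mu\lambda u^*(t)\,W(\sqrt\lambda\,x,\tau),\qquad \tau=\chi\mu\int_0^tu^*(s)\,ds,
\]
and rename the new unknowns $u,w$ and the new variables $x,t$. Then \eqref{P} becomes
\begin{equation}\label{Q}
u_t=d(t)\Delta u-\nabla\cdot(u\nabla w)+\beta(t)u(1-u),\qquad w=Ku:=(1-\Delta)^{-1}u,
\end{equation}
where $d=\lambda/(\chi\mu u^*)$ and $\beta=b/(\chi\mu)$. Equivalently,
\begin{equation}\label{Q2}
u_t=d\Delta u-\nabla w\cdot\nabla u+u\big(\beta-w-(\beta-1)u\big).
\end{equation}
The operator $K$ is convolution with a probability density, which is $\frac12e^{-|x|}$ if $N=1$.

From now on, $d$ and $\beta$ are any bounded, uniformly H\"older continuous functions with $d_{\inf}>0$. The two hypotheses read
\[
\text{(A1)}\quad\beta\ge\tfrac43,\qquad\qquad\text{(A2)}\quad N=1\ \text{ and }\ 1\le\beta\le3.
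\]
We use the notation
\[
f=u-1,\qquad z=w-1,\qquad p=\ln u,\qquad\text{so that}\quad u-w=f-z=-\Delta z.
\]

Suppose that $0\le u\le M$ for $t\ge t_0$. Since the coefficients do not depend on $x$, interior parabolic estimates can be iterated. All spatial derivatives of $u$ and $w$, and their first time derivatives, are thus bounded and uniformly H\"older continuous for $t\ge t_0+\varepsilon$. The bounds depend only on $\varepsilon$, $M$, $N$, the order of the derivative and the coefficients. Consequently, space-time translates of such solutions converge along a subsequence, locally uniformly and together with these derivatives. The limit solves a system \eqref{Q} whose coefficients obey the same bounds. We call it a {\it limit solution}.

\begin{lem}\label{bochner}
Every solution of \eqref{Q} satisfies
\begin{gather}
w_t-d\Delta w+\tfrac12|\nabla w|^2=\beta w-K\Big[uw+(\beta-1)u^2+\tfrac12|\nabla w|^2+|D^2w|^2\Big],\label{B1}\\
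K(uw)=\tfrac12w^2+K\big[\tfrac12w^2+|\nabla w|^2\big].\label{B2}
\end{gather}
\end{lem}

\begin{proof}
From $u=w-\Delta w$ and Bochner's formula,
\[
uw=w^2-\tfrac12\Delta(w^2)+|\nabla w|^2,\qquad
\nabla u\cdot\nabla w=|\nabla w|^2-\tfrac12\Delta|\nabla w|^2+|D^2w|^2.
\]
Since $K\Delta g=Kg-g$, the first identity gives \eqref{B2}. The second gives
\[
K(\nabla u\cdot\nabla w)=\tfrac12|\nabla w|^2+K\big[\tfrac12|\nabla w|^2+|D^2w|^2\big].
\]
Applying $K$ to \eqref{Q2}, we obtain \eqref{B1}.
\end{proof}

\begin{lem}\label{bounds}
Assume (A1) or (A2), and let $0<m_0\le M_0$. There are $0<m\le M$, independent of $t_0$, such that every solution of \eqref{Q} with $m_0\le u(\cdot,t_0)\le M_0$ satisfies $m\le u\le M$ for $t\ge t_0$.
\end{lem}

\begin{proof}
Under (A1), the comparison principle applied to \eqref{Q2} gives $u\le\max\{M_0,4\}$.

Under (A2), Lemma \ref{bochner} gives $w_t\le dw_{xx}+3w-\frac12w^2$. Hence $|w_x|\le w\le M_1:=\max\{M_0,6\}$. For fixed $\tau>0$, the fundamental solution of $\partial_t-d\partial_x^2$ between the times $t-\tau$ and $t$ is at most $C_\tau\frac12e^{-|x|}$. The variation of constants formula for \eqref{Q} therefore yields
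\[
\|u(\cdot,t)\|_\infty\le C_\tau M_1+C\sqrt\tau\,M_1\sup_{t-\tau\le s\le t}\|u(\cdot,s)\|_\infty+\tfrac34\tau,\qquad t\ge t_0+\tau,
\]
where $C$ depends only on $d_{\inf}$. Choose $\tau$ with $C\sqrt\tau M_1\le\frac12$. Since $u\le M_0e^{3\tau}$ on $[t_0,t_0+\tau]$, the upper bound follows.

By \eqref{Q2}, $u\ge m_1:=m_0e^{-\beta_{\sup}M}$ on $[t_0,t_0+1]$. We claim that there is $\delta\in(0,1)$, common to all the solutions considered, such that $w(x,t)\le\frac12$ whenever $t\ge t_0+1$ and $u(x,t)\le\delta$. Otherwise there is a nonnegative limit solution, defined for $t>-1$, with $u(0,0)=0$ and $w(0,0)\ge\frac12$. The strong maximum principle gives $u(\cdot,0)\equiv0$, so $w(0,0)=0$, a contradiction.

Thus, for $t\ge t_0+1$, the last term of \eqref{Q2} is nonnegative wherever $u\le\delta$. The maximum principle now gives $u\ge\min\{m_1,\delta\}$.
\end{proof}

The next lemma turns a local entropy inequality into uniform decay. Put
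\[
E=f^2+z^2+|\nabla f|^2+|\nabla z|^2.
\]

\begin{lem}\label{energy}
Let $u$ solve \eqref{Q} for $t\ge t_0-1$, with values in $[m,M]$, where $0<m\le1\le M$. Let $F$ be $C^1$ and piecewise $C^2$ on $[m,M]$, with $F(1)=F'(1)=0$ and $0<c_0\le F''\le C_0$. Set $G(u)=uF'(u)-F(u)$. Suppose that, almost everywhere for $t\ge t_0$,
\begin{equation}\label{crit}
G(u)(f-z)-\beta uF'(u)f\le\nabla\cdot B+\frac d2F''(u)|\nabla u|^2-c_0\big(z^2+|\nabla z|^2\big),
\end{equation}
where the vector field $B$ is Lipschitz in $x$ and $|B|\le C_0E$. Then
\[
\|u(\cdot,t)-1\|_\infty\le Ce^{-\alpha(t-t_0)},\qquad t\ge t_0,
\]
where $C,\alpha>0$ depend only on $N,m,M,c_0,C_0$ and the coefficients. In particular, an entire solution that satisfies these hypotheses for all times is identically $1$.
\end{lem}

\begin{proof}
By \eqref{Q},
\[
\partial_tF(u)=\nabla\cdot\big(dF'(u)\nabla u-F(u)\nabla z\big)-dF''(u)|\nabla u|^2+G(u)(f-z)-\beta uF'(u)f.
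\]
Also $f^2=fz+\nabla f\cdot\nabla z-\nabla\cdot(f\nabla z)$, so Young's inequality gives
\[
E\le2\big(z^2+|\nabla f|^2+|\nabla z|^2\big)-2\nabla\cdot(f\nabla z).
\]
Combining these with \eqref{crit}, we find $c_1,C_1>0$ and a field $\tilde B$ with
\[
\partial_tF(u)\le\nabla\cdot\tilde B-2c_1E,\qquad|\tilde B|\le C_1E.
\]
Multiply by $\rho(x)=e^{-c_1|x-x_0|/C_1}$ and integrate. Since $|\nabla\rho|\,|\tilde B|\le c_1\rho E$,
\[
\frac{d}{dt}\int\rho F(u)\le-c_1\int\rho E\le-\frac{2c_1}{C_0}\int\rho F(u).
\]
So $\int\rho f^2$ decays exponentially, uniformly in $x_0$. As $f$ and $\nabla f$ are bounded, we have $|f(x_0,t)|^{N+2}\le C\int\rho f^2$, and the estimate follows. For an entire solution, let $t_0\to-\infty$.
\end{proof}

For $F(u)=u-1-\ln u$ we have $G(u)=p$, $uF'(u)=f$ and $F''(u)|\nabla u|^2=|\nabla p|^2$. Since $\beta\ge1$, the left side of \eqref{crit} is then at most
\begin{equation}\label{log}
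p(f-z)-f^2=\nabla\cdot\big((f+z-p)\nabla z\big)-z^2-|\nabla z|^2-f\,\nabla p\cdot\nabla z.
\end{equation}
To check this identity, expand the divergence and use $\Delta z=z-f$ and $\nabla f=(1+f)\nabla p$.

\section{Uniqueness of strictly positive entire solutions in any dimension}

In this section we assume (A1). We first obtain explicit bounds, and then choose an entropy adapted to them.

\begin{lem}\label{explicit}
Under (A1), every strictly positive entire solution of \eqref{Q} satisfies $w\le\frac{40}{33}$ and $u\ge\frac4{11}$.
\end{lem}

\begin{proof}
For the first bound we may assume that $w_{\sup}>1$. Passing to a limit solution, we may also assume that $w_{\sup}$ is attained. At a maximum point, $w_t=0$, $\Delta w\le0$ and $K(u^2)\ge w^2\ge w$. Since $\beta\ge\frac43$, \eqref{B1} gives
\[
K\big[uw+\tfrac13u^2\big]\le\tfrac43w
\]
at that point. From $(u-\frac95w)^2\ge0$ we get $uw+\frac13u^2\ge\frac{11}5uw-\frac{27}{25}w^2$. By \eqref{B2},
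\[
K\big[uw+\tfrac13u^2\big]\ge\tfrac{11}{10}w^2+\big(\tfrac{11}{10}-\tfrac{27}{25}\big)K(w^2)\ge\tfrac{11}{10}w^2.
\]
Hence $w_{\sup}\le\frac{40}{33}$.

Next take a limit solution that attains $u_{\inf}$. At a minimum point, \eqref{Q2} gives $\beta-w-(\beta-1)u_{\inf}\le0$. Therefore $u_{\inf}\ge1-\frac{7}{33(\beta-1)}\ge\frac4{11}$.
\end{proof}

\begin{prop}\label{liouN}
Under (A1), $u\equiv1$ is the only strictly positive entire solution of \eqref{Q}.
\end{prop}

\begin{proof}
We apply Lemma \ref{energy} with
\[
F(u)=\begin{cases}\frac1{12}(u^{-3}+3u-4),&u\le1,\\[2pt] 4(u\ln u-u+1),&u\ge1.\end{cases}
\]
For $u<1$ we have $G=\frac13(1-u^{-3})$ and $\frac43uF'=G+\frac13f$. For $u\ge1$ we have $G=4f$ and $\frac43uF'=\frac{16}3u\ln u\ge G+\frac43f$. Thus $G=qf$ and $\beta uF'f\ge(q+r)f^2$, where
\[
(q,r)=\Big(\frac{u^{-1}+u^{-2}+u^{-3}}3,\ \frac13\Big)\ \text{ if }f<0,\qquad(q,r)=\Big(4,\frac43\Big)\ \text{ if }f\ge0.
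\]
By Lemma \ref{explicit}, $1\le q\le11$.

Let $\varphi(z)=cz$, with $c=8$ for $z\ge0$ and $c=2$ for $z<0$. Then $\varphi(z)(f-z)=c|\nabla z|^2-\nabla\cdot(\varphi(z)\nabla z)$. Adding and subtracting this quantity, we get
\[
G(u)(f-z)-\beta uF'(u)f\le\nabla\cdot(\varphi(z)\nabla z)-c|\nabla z|^2-\big[rf^2-(c-q)fz+cz^2\big].
\]
We claim that the bracket is at least $z^2$. This is clear if $(c-q)fz\le0$. Otherwise the bracket is at least $\big(c-\frac{(c-q)^2}{4r}\big)z^2$, and we are in one of four cases:
\[
\begin{array}{c|c|c|c|c}
\text{signs}&c&r&q&c-(c-q)^2/(4r)\\ \hline
f>0,\ z>0&8&4/3&4&5\\
f>0,\ z<0&2&4/3&4&5/4\\
f<0,\ z<0&2&1/3&1\le q<2&\ge5/4\\
f<0,\ z>0&8&1/3&8<q\le11&\ge5/4
\end{array}
\]
This proves the claim. Hence \eqref{crit} holds with $B=\varphi(z)\nabla z$, and $u\equiv1$.
\end{proof}

\section{Uniqueness of strictly positive entire solutions in dimension one}

In this section we assume (A2), and $u$ is a strictly positive entire solution of \eqref{Q}. Primes denote spatial derivatives, and $t$ is often omitted. The main step is the following inequality.

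\begin{tm}\label{schwarz}
Under (A2), the function $p=\ln u$ satisfies
\[
2p''-(p')^2+1\ge0\quad\text{on }\R\times\R.
\]
\end{tm}

The quantity $p''-\frac12(p')^2$ is the Schwarzian derivative of a primitive of $u$. We work with an integrated form of it. For $y<x$ let
\[
h=\frac{x-y}2,\qquad s_0=\frac{x+y}2,\qquad m=\int_y^xu(s)\,ds,\qquad
\Phi(y,x)=\ln\frac{4u(x)u(y)\sinh^2h}{m^2}.
\]
By Taylor's formula, uniformly in $s_0$ and $t$,
\begin{equation}\label{taylor}
\Phi=\frac{h^2}3\big(2p''-(p')^2+1\big)(s_0)+O(h^3)\quad\text{as }h\to0.
\end{equation}
It therefore suffices to show that $\Phi\ge0$. Since also $\Phi\ge2\ln\frac{u_{\inf}\sinh h}{u_{\sup}h}$, there are constants $C_0,h_0>0$ such that
\begin{equation}\label{crude}
\Phi\ge-C_0h^2\ \text{ for all }h,\qquad\Phi>0\ \text{ for }h\ge h_0.
\end{equation}
The derivatives with respect to the right and left endpoints are
\begin{equation}\label{first}
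\Phi_x=p'(x)+\coth h-\frac{2u(x)}m,\qquad\Phi_y=p'(y)-\coth h+\frac{2u(y)}m.
\end{equation}

The first lemma explains the choice of $\Phi$. Although $w$ is nonlocal, the source terms in the evolution of $\Phi$ involve only the values of $u$ on $[y,x]$. Define
\begin{gather*}
T_0=\frac2m\int_y^xu^2\,ds-u(x)-u(y),\qquad
T_1=\frac2m\int_y^xu^2\,ds-\int_y^xu(s)\frac{\cosh(s-s_0)}{\sinh h}\,ds,\\
\mathcal L=\partial_t+w'(x)\partial_x+w'(y)\partial_y-d(\partial_x-\partial_y)^2-d\sigma(\partial_x+\partial_y),\qquad\sigma=\frac{2(u(x)-u(y))}m.
\end{gather*}
Note that $|\sigma|\le2\|p'\|_\infty$.

\begin{lem}\label{evol}
We have
\[
\mathcal L\Phi\ge\frac{2d(1-e^\Phi)}{\sinh^2h}+T_1+(\beta-1)T_0.
\]
\end{lem}

\begin{proof}
Let $\mathcal D=\partial_t+w'(x)\partial_x+w'(y)\partial_y$. By \eqref{Q} and \eqref{Q2},
\begin{gather*}
p_t+w'p'=d\frac{u''}u+\beta-w-(\beta-1)u,\qquad\mathcal Dh=\frac{w'(x)-w'(y)}2,\\
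\mathcal Dm=d\big(u'(x)-u'(y)\big)+\beta m-\beta\int_y^xu^2\,ds.
\end{gather*}
Since $u=w-w''$, integration by parts gives
\[
\int_y^xu(s)\cosh(s-s_0)\,ds=\big(w(x)+w(y)\big)\sinh h-\big(w'(x)-w'(y)\big)\cosh h.
\]
Put $A=2u(x)/m$ and $B=2u(y)/m$. These identities yield $\mathcal D\Phi=dQ+T_1+(\beta-1)T_0$, where
\[
Q=p''(x)+p''(y)+p'(x)^2+p'(y)^2-Ap'(x)+Bp'(y).
\]
Differentiating \eqref{first}, we get
\[
(\partial_x-\partial_y)^2\Phi=p''(x)+p''(y)-Ap'(x)+Bp'(y)-\frac2{\sinh^2h}+\frac{(A+B)^2}2.
\]
Now $A-B=\sigma$ and $AB=e^\Phi/\sinh^2h$. Hence
\[
Q=(\partial_x-\partial_y)^2\Phi+\frac{2(1-e^\Phi)}{\sinh^2h}+p'(x)^2+p'(y)^2-\frac{\sigma^2}2.
\]
Finally, $p'(x)+p'(y)=\sigma+\Phi_x+\Phi_y$ by \eqref{first}, so that
\[
p'(x)^2+p'(y)^2\ge\tfrac12(\sigma+\Phi_x+\Phi_y)^2\ge\tfrac12\sigma^2+\sigma(\Phi_x+\Phi_y).\qedhere
\]
\end{proof}

The terms $T_0$ and $T_1$ have no sign in general. We shall control them on intervals where $\Phi$ cannot be lowered by splitting. Call $[y,x]$ {\it irreducible} (at time $t$) if
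\[
\Phi(y,x)\le\Phi(y,s)+\Phi(s,x)\quad\text{for all }s\in(y,x).
\]

\begin{lem}\label{split}
Let $y<s<x$. Let $h_1,m_1$ and $h_2,m_2$ be the values of $h,m$ for $[y,s]$ and $[s,x]$. Then $\Phi(y,s)+\Phi(s,x)-\Phi(y,x)$ has the same sign as
\[
\Phi_y(s,x)-\Phi_x(y,s)=2u(s)\Big(\frac1{m_1}+\frac1{m_2}\Big)-\coth h_1-\coth h_2.
\]
\end{lem}

\begin{proof}
The displayed equality follows from \eqref{first}. Since $m=m_1+m_2$ and $h=h_1+h_2$,
\[
\exp\frac{\Phi(y,s)+\Phi(s,x)-\Phi(y,x)}2=\frac{2u(s)\,m\sinh h_1\sinh h_2}{m_1m_2\sinh h}=\frac{2u(s)(m_1^{-1}+m_2^{-1})}{\coth h_1+\coth h_2}.\qedhere
\]
\end{proof}

\begin{lem}\label{source}
On an irreducible interval, $T_1\ge0$ and $T_1+2T_0\ge0$. Hence $T_1+(\beta-1)T_0\ge0$ for $1\le\beta\le3$.
\end{lem}

\begin{proof}
The proof does not use the equation. Multiplying $u$ by a positive constant preserves $\Phi$ and multiplies $T_0$ and $T_1$ by that constant. So we may assume that $m=1$ and $[y,x]=[-h,h]$. Set
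\[
\theta(s)=\int_{-h}^su,\qquad X=\int_{-h}^hu^2,\qquad n(s)=\frac{\cosh h-\cosh s}{\sinh h}.
\]
With $h_1=\frac{h+s}2$ and $h_2=\frac{h-s}2$, we have $\coth h_1+\coth h_2=2/n$. By Lemma \ref{split}, irreducibility means that
\begin{equation}\label{irr}
nu\ge\theta(1-\theta)\quad\text{on }(-h,h).
\end{equation}
Moreover,
\begin{equation}\label{TT}
T_1=2X-\coth h+\int_{-h}^hnu,\qquad T_0=2X-u(h)-u(-h).
\end{equation}

\smallskip
\noindent{\bf Claim 1:} {\it $T_1\ge0$.}
Let $\phi=2\theta-1$, which increases from $-1$ to $1$. By \eqref{irr} and \eqref{TT}, it suffices to prove that
\[
J(\phi):=\int_{-h}^h\Big(\frac{(\phi')^2}2+\frac{1-\phi^2}4\Big)ds\ge\coth h.
\]
Let $h<h_*:=\pi/\sqrt2$. By Wirtinger's inequality, $J$ is convex on the functions with $\phi(\pm h)=\pm1$. It is therefore minimized by its critical point $\sin(s/\sqrt2)/\sin(h/\sqrt2)$, which gives
\[
J(\phi)-\coth h\ge g(h):=\frac h2+\frac1{\sqrt2}\cot\frac h{\sqrt2}-\coth h.
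\]
We have $g(0+)=0$ and $g'=\sinh^{-2}h-Y^{-2}$, where $Y(h)=\sqrt2\tan(h/\sqrt2)$. Since $Y(0)=0$ and $Y'=1+\frac12Y^2\ge\sqrt{1+Y^2}$, we have $Y\ge\sinh h$. Thus $g\ge0$ on $(0,h_*]$.

For $h\ge h_*$, the arithmetic-geometric mean inequality and $g(h_*)\ge0$ give
\[
J(\phi)\ge\frac1{\sqrt2}\int_{-1}^1\sqrt{1-\phi^2}\,d\phi=\frac{h_*}2\ge\coth h_*\ge\coth h.
\]

\smallskip
\noindent{\bf Claim 2:} {\it $T_1+2T_0\ge0$.}
Let $\xi(s)=\sinh h_1/\sinh h_2$. Then $\xi=\sinh h\coth h_2-\cosh h$ and $\xi^{-1}=\sinh h\coth h_1-\cosh h$, so
\begin{equation}\label{xi}
(\ln\xi)'=\frac1n=\coth h+\frac{\xi+\xi^{-1}}{2\sinh h}.
\end{equation}
By \eqref{irr}, the function $\frac{\theta}{(1-\theta)\xi}$ is nondecreasing. Its limits at $-h$ and $h$ are $2u(-h)\sinh h$ and $(2u(h)\sinh h)^{-1}$. Hence
\[
\frac{\xi}{2\sinh h}\ge u(h)\frac\theta{1-\theta},\qquad\frac{\xi^{-1}}{2\sinh h}\ge u(-h)\frac{1-\theta}\theta.
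\]
Inserting these bounds in \eqref{xi} and using \eqref{irr} again, we obtain
\[
u\ge\theta(1-\theta)\coth h+u(h)\theta^2+u(-h)(1-\theta)^2.
\]
Integration against $d\theta=u\,ds$ gives $6X\ge\coth h+2u(h)+2u(-h)$. By \eqref{TT}, this implies Claim 2.
\end{proof}

An interval that minimizes $\Phi$ need not be irreducible. We therefore minimize a sum over families of intervals.

\begin{proof}[Proof of Theorem \ref{schwarz}]
Let $\Lambda=\|w'\|_\infty+\|w''\|_\infty+d_{\sup}(1+2\|p'\|_\infty)$, with the norms taken over $\R\times\R$. Fix $\varepsilon>0$ and put
\[
\Omega(y,x,t)=\varepsilon e^{\Lambda t}\int_y^x\cosh s\,ds,\qquad\Psi=\Phi+\Omega.
\]
We have $(\partial_x-\partial_y)^2\Omega=\Omega$, $|\Omega_x+\Omega_y|\le\Omega$, and
\[
|w'(x)\Omega_x+w'(y)\Omega_y|=\varepsilon e^{\Lambda t}\Big|\int_y^x(w'\cosh s)'\,ds\Big|\le\big(\|w'\|_\infty+\|w''\|_\infty\big)\Omega.
\]
Thus $\mathcal L\Omega\ge0$.

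By a {\it family} we mean a finite, possibly empty, set of nondegenerate compact intervals with disjoint interiors. Define
\[
V(t)=\inf_{\text{families }\mathcal F}\ \sum_{[y,x]\in\mathcal F}\Psi(y,x,t)\le0.
\]

\smallskip
\noindent{\bf Step 1:} {\it The infimum is attained, $V$ is locally Lipschitz, and $|V(t)|\le C_\varepsilon(1+|t|)$.}

Intervals with $\Psi>0$ can be discarded. If $\Psi\le0$, then \eqref{crude} gives $h\le h_0$ and $2\varepsilon e^{\Lambda t}h\cosh s_0\le C_0h^2$. Therefore
\[
\frac{2\varepsilon e^{\Lambda t}}{C_0}\le h\le h_0,\qquad|s_0|\le C_\varepsilon(1+|t|).
\]
For $t$ in a bounded interval, we may thus restrict the infimum to a fixed compact set of families of bounded cardinality. On this set the sum is continuous, and is uniformly Lipschitz in $t$. This gives the first two assertions. The third follows, after enlarging $C_\varepsilon$, from $\sum\Psi\ge-C_0h_0\sum h$ and the bound on $s_0$.

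\smallskip
\noindent{\bf Step 2:} {\it Each interval of a minimizing family is irreducible, satisfies $\Psi\le0$, and is a local minimum point of $\Psi(\cdot,\cdot,t)$.}

The function $\Omega$ is additive under splitting. So the first two properties hold, because neither splitting nor deleting an interval can lower the sum.

Suppose that two intervals $[y,s]$ and $[s,x]$ of the family share an endpoint. Shortening either of them cannot lower the sum, so $\Psi_x(y,s)\le0\le\Psi_y(s,x)$. Hence
\[
\Phi_y(s,x)-\Phi_x(y,s)\ge2\varepsilon e^{\Lambda t}\cosh s>0.
\]
By Lemma \ref{split}, replacing the two intervals by $[y,x]$ strictly lowers the sum, which is impossible. The intervals are therefore pairwise disjoint. Their endpoints can be varied independently, and the third property follows.

\smallskip
\noindent{\bf Step 3:} {\it $V\equiv0$.}

On each interval of a minimizing family, Step 2 gives $\Psi_x=\Psi_y=0$ and $(\partial_x-\partial_y)^2\Psi\ge0$. It also gives $h\le h_0$ and $-C_0h_0^2\le\Phi\le\Psi\le0$. By Lemmas \ref{evol} and \ref{source},
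\[
\Psi_t\ge\mathcal L\Psi\ge\frac{2d(1-e^\Phi)}{\sinh^2h}\ge-\gamma\Psi,\qquad\gamma:=\frac{2d_{\inf}\,e^{-C_0h_0^2}}{\sinh^2h_0}>0.
\]
Let $V$ be differentiable at $t$, and fix a family that is minimizing at $t$. Its sum, as a function of time, lies above $V$ and touches it at $t$. Hence
\[
\frac{dV}{dt}(t)=\sum\Psi_t\ge-\gamma V(t).
\]
So $e^{\gamma t}V(t)$ is nondecreasing. By Step 1 it tends to $0$ as $t\to-\infty$. Thus $V\ge0$, that is, $V\equiv0$.

\smallskip
In particular, $\Phi+\Omega\ge0$ on every interval. Letting $\varepsilon\to0$ gives $\Phi\ge0$, and \eqref{taylor} completes the proof.
\end{proof}

\begin{prop}\label{liou1}
Under (A2), $u\equiv1$ is the only strictly positive entire solution of \eqref{Q}.
\end{prop}

\begin{proof}
Since $f=z-z''$,
\[
fp'z'=p'zz'+\tfrac12p''(z')^2-\big(\tfrac12p'(z')^2\big)'.
\]
Put $B=(f+z-p)z'+\frac12p'(z')^2$. By \eqref{log} and Theorem \ref{schwarz},
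\begin{align*}
p(f-z)-f^2&=B'-z^2-p'zz'-\big(1+\tfrac12p''\big)(z')^2\\
&\le B'-\big(z+\tfrac12p'z'\big)^2-\tfrac34(z')^2.
\end{align*}
As $p'$ is bounded, the right side is at most $B'-c_0(z^2+(z')^2)$ for some $c_0>0$. Also $|p|\le C|f|$, so $|B|\le CE$. Lemma \ref{energy}, with $F(u)=u-1-\ln u$, gives $u\equiv1$.
\end{proof}

\section{Stability of the strictly positive entire solution}

\begin{proof}[Proof of Theorem \ref{main}]
Uniqueness follows from Propositions \ref{liouN} and \ref{liou1}.

Let $u_0\in C^b_{\rm unif}(\R^N)$ with $\inf u_0>0$. After the normalization of Section 2, the initial function lies between two positive constants that do not depend on the initial time. We again call that time $t_0$. By Lemma \ref{bounds}, the corresponding solutions of \eqref{Q} satisfy $0<m\le u\le M$, uniformly in $t_0$.

Let $\eta=\min\{\frac12,\sqrt{d_{\inf}}\}$. We claim that there is $T$, independent of $t_0$, such that
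\begin{equation}\label{close}
|u(x,t)-1|\le\eta\quad\text{for all }x\in\R^N,\ t\ge t_0+T.
\end{equation}
Otherwise there are such solutions $u_n$, with initial times $t_{0,n}$, and points $(x_n,t_n)$ such that $t_n-t_{0,n}\to\infty$ and $|u_n(x_n,t_n)-1|>\eta$. Translating $(x_n,t_n)$ to the origin, we obtain a strictly positive entire limit solution with $|u(0,0)-1|\ge\eta$. Its coefficients still satisfy (A1) or (A2). This contradicts Proposition \ref{liouN} or \ref{liou1}.

Where \eqref{close} holds,
\[
|f\,\nabla p\cdot\nabla z|\le\frac d2|\nabla p|^2+\frac12|\nabla z|^2.
\]
By \eqref{log}, condition \eqref{crit} then holds with $F(u)=u-1-\ln u$ on $[\frac12,\frac32]$, with $B=(f+z-p)\nabla z$, and with absolute constants $c_0,C_0$. Lemma \ref{energy} gives
\[
\|u(\cdot,t)-1\|_\infty\le Ce^{-\alpha_1(t-t_0-T-1)},\qquad t\ge t_0+T+1,
\]
where $C$ and $\alpha_1>0$ are independent of $u_0$ and $t_0$. For earlier times we use $u\le M$.

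The normalized time increases at rate $\chi\mu u^*\ge\chi\mu a_{\inf}/b_{\sup}$. Returning to the original variables, we obtain the first inequality in \eqref{decay} with $\alpha=\alpha_1\chi\mu a_{\inf}/b_{\sup}$. The second follows because $\mu(\lambda-\Delta)^{-1}$ has norm $\mu/\lambda$ on $C^b_{\rm unif}(\R^N)$.
\end{proof}

\section{Non-uniqueness of strictly positive entire solutions}

\begin{proof}[Proof of Theorem \ref{non}]
The solutions will depend only on $x_1$, so we take $N=1$.

\smallskip
(i) The linearization of \eqref{P} at $u=a/b$ multiplies $\cos\kappa x$ by
\[
\ell(\kappa,a)=-\kappa^2+a\Big(\frac{\chi\mu\kappa^2}{b(\lambda+\kappa^2)}-1\Big).
\]
Since $\chi\mu>b$, for large $k$ there is $a_k>0$ with $\ell(k,a_k)=0$ and $\partial_a\ell(k,a_k)>0$. Moreover, $a_k=O(k^2)$. The equation $\ell(\kappa,a_k)=0$ is equivalent to a quadratic equation in $\kappa^2$. Its other root is $\lambda a_k/k^2$, which lies in $(0,k^2)$ for large $k$. Hence $0$ is a simple eigenvalue on even $2\pi/k$-periodic functions, and it crosses transversally as $a$ varies. The theorem on bifurcation from a simple eigenvalue \cite{CR} gives nonconstant periodic steady states close to $a_k/b$, for some values of $a$ close to $a_k$.

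\smallskip
(ii) We choose two profiles first and then solve for $a$ and $b$. We may assume that $L>\chi\mu$. For smooth positive $2\pi$-periodic functions $\phi_1,\phi_2$, put
\[
\psi_i=\mu(\lambda-\partial_x^2)^{-1}\phi_i,\qquad
H_i=\chi\frac{(\phi_i\psi_i')'}{\phi_i}=\chi\Big(\frac{\phi_i'\psi_i'}{\phi_i}+\lambda\psi_i-\mu\phi_i\Big).
\]
For $R>0$, the pair $(R\phi_i,R\psi_i)$ is a steady state of \eqref{P} if and only if
\begin{equation}\label{ab}
a=R(b\phi_i+H_i)-\phi_i''/\phi_i.
\end{equation}

Take $\phi_1=4+\sin2x-\sin2nx$, with $n\in\mathbb N$. At the points of $\pi\mathbb Z$,
\[
H_1=\frac{\chi\mu(2-2n)}4\Big(\frac2{\lambda+4}-\frac{2n}{\lambda+4n^2}\Big)\to-\infty\quad\text{as }n\to\infty.
\]
Fix $n$ and $\delta\in(0,\frac\pi2)$ such that $H_1\le-8L$ within distance $\delta$ of $\pi\mathbb Z$.

Take $\phi_2=e^{k(\cos x-1)}$, with $k\ge1$. The function $\psi_2'$ vanishes at $0$ and $\pi$, and $(\lambda-\partial_x^2)\psi_2'=\mu\phi_2'\le0$ on $(0,\pi)$. By the maximum principle and symmetry, $\phi_2'\psi_2'\ge0$ everywhere. Thus
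\begin{equation}\label{H2}
H_2\ge\chi k|\sin x|\,|\psi_2'|-\chi\mu\phi_2\ge-\chi\mu\phi_2\ge-L.
\end{equation}
The mass $I_k=\int_{-\pi}^\pi\phi_2$ is at least $ck^{-1/2}$, and $\phi_2/I_k$ tends to the Dirac mass at $0$ on $[-\pi,\pi]$. Using the periodic Green function of $\lambda-\partial_x^2$, we get
\[
\frac{|\psi_2'(x)|}{I_k}\to\frac{\mu\sinh(\sqrt\lambda(\pi-|x|))}{2\sinh(\sqrt\lambda\,\pi)}\quad\text{as }k\to\infty,
\]
uniformly for $\delta\le|x|\le\pi-\delta$. By \eqref{H2}, $H_2\to\infty$ uniformly on that set. We can therefore fix $k$ so that $H_2-H_1\ge7L$ on all of $\R$.

Since $1\le\phi_1-\phi_2\le6$, the function
\[
b=\frac{H_2-H_1+R^{-1}\big(\phi_1''/\phi_1-\phi_2''/\phi_2\big)}{\phi_1-\phi_2}
\]
is smooth and periodic, and $b\ge L$ for large $R$. With this $b$, the right side of \eqref{ab} is the same for $i=1$ and $i=2$, and we take it as the definition of $a$. By \eqref{H2},
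\[
a\ge R(L-\chi\mu)\phi_2-\phi_2''/\phi_2>0
\]
for large $R$. So $(R\phi_1,R\psi_1)$ and $(R\phi_2,R\psi_2)$ are distinct strictly positive steady states of \eqref{P}.
\end{proof}

\end{document}
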